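\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remar}[theor]{Remark}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\sltwo}{\mathfrak{sl}(2)}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Generators for the supercentralizer of $\osp$]
{Generators for the supercentralizer of the Dunkl realization of $\osp$:
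a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oste showed that the supercentralizer of $\osp$ in the tensor product of a
rational Cherednik algebra and a Clifford algebra is generated by a double
cover of the reflection group and by the symmetries with two and three indices.
We derive this directly from the defining relations, for every finite real
reflection group and every parameter. A count of words under the Casimir
operator of $\sltwo$ eliminates the Cherednik generators, and one cubic
identity reduces the Clifford degree to two.
\end{abstract}

\maketitle

\section{Introduction}

De Bie, Oste and Van der Jeugt~\cite{DOV} constructed a family of symmetries
$O_{u_1\dotsm u_n}$ of the Dunkl--Dirac operator. They lie in the tensor
product $A_\kappa=H_\kappa\otimes\cC$ of a rational Cherednik algebra and a
Clifford algebra, where they supercommute with a realization of $\osp$.
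Oste~\cite[Proposition~4.9]{Oste} proved that the whole supercentralizer equals
the algebra $\cO$ generated by a double cover of the reflection group and the
elements $O_{uv}$ and $O_{uvw}$. The purpose of this note is to give a shorter
and self-contained proof of that result, which is Theorem~\ref{t:main} below.

The proof in~\cite{Oste} starts from the centralizer of $\sltwo$ in $H_\kappa$.
This was determined by Ciubotaru and De Martino~\cite[Theorem~6.5]{CDM}, who
deduce it from the case of the Weyl algebra by means of a formal parameter;
see also~\cite{BFH}, where it is treated as a ring of
$\mathrm{SL}_2$-invariants. A projector and an induction on products of angular
momenta then show that the double cover and all the $O_{u_1\dotsm u_n}$
generate. Finally, these elements are computed for every $n$, and a recursion
removes those with $n\geq4$. The account of the undeformed case
in~\cite[Section~4.1]{CDMO} also goes through the centralizer of $\sltwo$, the
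projector and the formula for general $n$.

We keep Oste's projector, but apply it only after describing
$\Cent_{A_\kappa}(\sltwo)$ as a left $\cO$-module. There are two steps:
\[
\Cent_{A_\kappa}(\sltwo)=\cO\,\cC=\cO\,\cC_2\,,
\]
where $\cC_2$ is the part of $\cC$ of degree at most two. The first equality
holds because the Casimir operator multiplies a word of length $n$ by $n(n+2)$,
up to shorter words with coefficients in $\cO\,\cC$. The second holds because
the formula for a three-index symmetry can be solved for its cubic Clifford
term. On $\cC_2$ the projector visibly takes values in $\cO$, and the theorem
follows. No symmetry with more than three indices occurs. We use neither the
theorem of~\cite{CDM}, which comes out as a special case, nor the
Poincar\'e--Birkhoff--Witt theorem, complete reducibility, or a fundamental
theorem of invariant theory.

All algebras are associative, unital and defined over $\bC$. The bracket is the
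supercommutator, $[a,b]=ab-(-1)^{|a||b|}ba$ for homogeneous $a,b$, and
$\ad a=[a,\cdot\,]$. A product of subspaces, such as $\cO\,\cC$, means the
linear span of the products of their elements.

\section{Lie superalgebras}

\subsection{\texorpdfstring{$\osp$}{osp(1|2)}}

A realization of $\osp$ in a superalgebra $A$ consists of odd elements $F^\pm$
and even elements $E^\pm,H$ such that
\begin{equation}\label{e:rel}
\begin{aligned}{}
[F^+,F^-]&=H, & [F^\pm,F^\pm]&=\pm2E^\pm, & [H,F^\pm]&=\pm F^\pm,\\
[E^+,E^-]&=H, & [E^\pm,F^\mp]&=-F^\pm, & [H,E^\pm]&=\pm2E^\pm.
\end{aligned}
\end{equation}
The elements $E^\pm,H$ span the even subalgebra $\sltwo$. We write
$\Cent_A(\osp)$ and $\Cent_A(\sltwo)$ for the graded subalgebras of elements
having zero bracket with $\osp$ and $\sltwo$, respectively.

\subsection{Realization and centralizer}

The maps $f_\pm=\ad F^\pm$ are odd derivations of $A$, with
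\[
f_\pm^2=\pm\ad E^\pm,\qquad f_+f_-+f_-f_+=\ad H.
\]
Their common kernel is therefore $\Cent_A(\osp)$. Put
\[
P=P_+=1-f_-f_+,\qquad P_-=1+f_+f_-.
\]
The next lemma is taken from~\cite[Proposition~2.1 and Lemma~2.4]{Oste}. We
include its proof.

\begin{lemma}\label{l:P}
If $a\in\Cent_A(\sltwo)$, then $P_+(a)=P_-(a)\in\Cent_A(\osp)$.
If $z\in\Cent_A(\osp)$, then $P(za)=zP(a)$ for all $a\in A$, and in particular
$P(z)=z$.
\end{lemma}

\begin{proof}
Let $a$ commute with $\sltwo$. Then $P_-(a)-P_+(a)=[H,a]=0$, and
\[
f_\mp P_\pm(a)=[F^\mp,a]+[E^\mp,[F^\pm,a]]=[F^\mp,a]+[[E^\mp,F^\pm],a]=0.
\]
For the second claim we may take $z$ homogeneous, and then
$f_\pm(za)=(-1)^{|z|}zf_\pm(a)$ for all $a\in A$.
\end{proof}

\section{Dunkl realization}

\subsection{Reflection group}

Let $V\cong\bC^d$, with $d\geq1$, carry a non-degenerate symmetric bilinear
form $B$, and denote the induced form on $V^*$ by the same letter. Fix an
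orthonormal basis $y_1,\dotsc,y_d$ of $V$, with dual basis $x_1,\dotsc,x_d$.
Let $G\subset\mathrm{O}(V,B)$ be a finite real reflection group, $\cS$ its set
of reflections, and $\kappa\colon\cS\to\bC$ any conjugation-invariant function.
For $s\in\cS$, choose $\alpha_s=\sum_ia_{s,i}x_i$ with $s(\alpha_s)=-\alpha_s$
and $B(\alpha_s,\alpha_s)=1$.

The rational Cherednik algebra $H_\kappa$ is generated by $V$, $V^*$ and the
group $G$, subject to $gug^{-1}=g(u)$ for $g\in G$ and $u\in V\oplus V^*$, and
to
\begin{equation}\label{e:RC}
[x_i,x_j]=0=[y_i,y_j],\qquad
[y_j,x_i]=S_{ij}:=\delta_{ij}+2\sum_{s\in\cS}\kappa(s)\,a_{s,i}a_{s,j}\,s.
\end{equation}
Thus $S_{ij}=S_{ji}\in\bC[G]$.

\subsection{Clifford algebra and double cover}

The Clifford algebra $\cC$ has odd generators $e_1,\dotsc,e_d$ with
$e_ie_j+e_je_i=2\delta_{ij}$. Let $u\mapsto\gamma_u$ be the linear map
$V^*\to\cC$ sending $x_i$ to $e_i$. We denote by $\cC_m$ the span of the
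products of at most $m$ distinct generators, so that $\cC_m=\cC$ for $m\geq d$.
In the superalgebra $A_\kappa=H_\kappa\otimes\cC$, the factor $H_\kappa$ is
even and commutes with $\cC$.

For $s\in\cS$, put $\tilde s=\gamma_{\alpha_s}$. Then $\tilde s^2=1$ and
$\tilde s\gamma_u\tilde s=-\gamma_{s(u)}$. The elements $\tilde s$ and $-1$
generate the pin double cover $\widetilde G\subset\cC$ of $G$, whose covering
map $p$ sends $\tilde s$ to $s$. There is a multiplicative map
\[
\rho\colon\widetilde G\to A_\kappa,\qquad \rho(\tilde g)=p(\tilde g)\,\tilde g.
\]

\subsection{Lie superalgebra realization}

Consider the elements
\begin{equation}\label{e:osp}
\begin{gathered}
F^+=\frac1{\sqrt2}\sum_ix_ie_i,\qquad F^-=\frac1{\sqrt2}\sum_iy_ie_i,\\
E^+=\frac12\sum_ix_i^2,\qquad E^-=-\frac12\sum_iy_i^2,\qquad
H=\frac12\sum_i(x_iy_i+y_ix_i).
\end{gathered}
\end{equation}
The following facts about them are standard~\cite{He,DOSS,Oste}.

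\begin{lemma}\label{l:real}
The elements~\eqref{e:osp} form a realization of $\osp$ which supercommutes
with $\rho(\widetilde G)$, and
\begin{equation}\label{e:letters}
[E^+,y_i]=-x_i,\quad [E^-,x_i]=-y_i,\quad [H,x_i]=x_i,\quad [H,y_i]=-y_i.
\end{equation}
\end{lemma}

\begin{proof}
Since $s$ anticommutes with $\alpha_s$ in $H_\kappa$,
\[
[y_i,E^+]=\frac12\sum_j(S_{ij}x_j+x_jS_{ij})
=x_i+\sum_{s\in\cS}\kappa(s)\,a_{s,i}(s\alpha_s+\alpha_ss)=x_i,
\]
and likewise $[E^-,x_i]=-y_i$. Clearly $[E^+,x_i]=0=[E^-,y_i]$. The Leibniz
rule gives $[E^+,E^-]=H$, and then the Jacobi identity gives the rest
of~\eqref{e:letters}. By the Clifford relations, $(F^\pm)^2=\pm E^\pm$ and
$[F^+,F^-]=H-\frac12\sum_{i\neq j}S_{ij}e_ie_j=H$. The other relations
in~\eqref{e:rel} are immediate from~\eqref{e:letters}.

Conjugation by the odd element $\rho(\tilde s)$ transforms the $x_i$ and the
$y_i$ by one orthogonal matrix, and the $e_i$ by its negative. It therefore
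sends $F^\pm$ to $-F^\pm$, that is, $[F^\pm,\rho(\tilde s)]=0$.
\end{proof}

\section{Supercentralizers}

\subsection{Centralizer of \texorpdfstring{$\sltwo$}{sl(2)}}

Let $M_{ij}=x_iy_j-x_jy_i$ be the Dunkl angular momenta~\cite{FH}.

\begin{propo}\label{p:sl2}
Let $\cR$ be a subalgebra of $\Cent_{A_\kappa}(\sltwo)$ such that $\cR\,\cC$
contains $G$ and all the $M_{ij}$. Then $\Cent_{A_\kappa}(\sltwo)=\cR\,\cC$.
\end{propo}

\begin{proof}
As $\sltwo\subset H_\kappa$ commutes with $\cC$, it commutes with $\cR\,\cC$.
For the other inclusion, let $U_n\subset H_\kappa$ be the span of the words of
length at most $n$ in the letters $x_i,y_i$, with $U_n=0$ for $n<0$, and put
\[
\cF_n=\cR\,U_n\,\cC=\cR\,\cC\,U_n.
\]
By hypothesis, $\cF_n$ contains $\bC[G]U_n$ and $M_{ij}U_n$. Since
$gU_n=U_ng$ for $g\in G$, the union of the $\cF_n$ is $A_\kappa$.

\emph{Modulo $\cF_{n-1}$, a word of length $n$ depends only on its multiset of
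indices and its number of letters $x$.} Indeed, by~\eqref{e:RC}, transposing
two adjacent letters changes the word by an element of $\bC[G]U_{n-2}$.
Replacing an initial factor $x_iy_j$ by $x_jy_i$ changes it by an element of
$M_{ij}U_{n-2}$. So we may reorder the letters at will, and exchange the index
of any $x$ with that of any $y$. This proves the claim.

Now apply the Casimir operator
\[
\Omega=(\ad H)^2+2\,(\ad E^+\ad E^-+\ad E^-\ad E^+)
\]
to a word $w$ with $k$ letters $x$ and $l$ letters $y$, where $k+l=n$.
By~\eqref{e:letters}, the derivation $-\ad E^-$ turns one $x$ into a $y$ in all
possible ways, keeping its index, and $-\ad E^+$ does the opposite. Hence
$\ad E^+\ad E^-(w)$ is a sum of $k(l+1)$ words, and $\ad E^-\ad E^+(w)$ is a
sum of $l(k+1)$ words. By the claim, each of them is congruent to $w$. As
$[H,w]=(k-l)w$, we get
\begin{equation}\label{e:Cas}
\Omega(w)\equiv\bigl((k-l)^2+2k(l+1)+2l(k+1)\bigr)w=n(n+2)\,w
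\pmod{\cF_{n-1}}.
\end{equation}

We have $\Omega(rwc)=r\,\Omega(w)\,c$ for $r\in\cR$ and $c\in\cC$, and $\Omega$
preserves $U_{n-1}$. Therefore $\Omega-n(n+2)$ maps $\cF_n$ into $\cF_{n-1}$.
If $z\in\cF_n$ commutes with $\sltwo$ and $n\geq1$, then $\Omega(z)=0$ forces
$z\in\cF_{n-1}$. Repeating this, we reach $z\in\cF_0=\cR\,\cC$.
\end{proof}

\begin{remar}
For commuting variables, \eqref{e:Cas} is the Cayley--Capelli identity for two
vectors, read modulo the determinants $x_iy_j-x_jy_i$. Lowering the degree of
an invariant with that identity is a classical method, see
Weyl~\cite[Chapter~II]{Weyl}. In the form of a congruence it survives the
deformation, because the commutators~\eqref{e:RC} lie in $\bC[G]$. Taking for
$\cR$ the algebra generated by $G$ and the $M_{ij}$, one
recovers~\cite[Theorem~6.5]{CDM}.
\end{remar}

\subsection{Supercentralizer of \texorpdfstring{$\osp$}{osp(1|2)}}

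The generators are those of~\cite[Definition~4.3]{Oste}.

\begin{defin}
For $u_1,\dotsc,u_n\in V^*$, put
\[
O_{u_1\dotsm u_n}=-\frac12\,P\Bigl(\frac1{n!}\sum_{\sigma\in\mathrm S_n}
\operatorname{sign}(\sigma)\,
\gamma_{u_{\sigma(1)}}\dotsm\gamma_{u_{\sigma(n)}}\Bigr).
\]
Let $\cO$ be the subalgebra of $A_\kappa$ generated by $\rho(\widetilde G)$ and
the elements $O_{uv}$ and $O_{uvw}$ for $u,v,w\in V^*$.
\end{defin}

We abbreviate an index $x_i$ to $i$. For distinct $i,j,k$, the definition reads
\begin{equation}\label{e:PO}
P(e_i)=-2O_i,\qquad P(e_ie_j)=-2O_{ij},\qquad P(e_ie_je_k)=-2O_{ijk}.
\end{equation}
We need these three elements explicitly. The formulas are known,
see~\cite{DOV} and~\cite[Lemma~4.6]{Oste}. Below, $\cyc$ denotes the sum over
the three cyclic permutations of $(i,j,k)$.

\begin{lemma}\label{l:O}
For distinct $i,j,k$,
\begin{align}
O_i&=\sum_{s\in\cS}\kappa(s)\,a_{s,i}\,\rho(\tilde s),\label{e:O1}\\
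M_{ij}&=O_{ij}-\tfrac12e_ie_j-O_ie_j+O_je_i,\label{e:O2}\\
\tfrac12e_ie_je_k&=\cyc(O_{ij}e_k-O_ie_je_k)-O_{ijk}.\label{e:O3}
\end{align}
\end{lemma}

\begin{proof}
We have $f_+(e_i)=\sqrt2\,x_i$ and $f_-(e_i)=\sqrt2\,y_i$. Evaluate
$1-P=f_-f_+$ on $e_i$, $e_ie_j$ and $e_ie_je_k$, using~\eqref{e:PO} on the left
and the Leibniz rule on the right:
\begin{align*}
e_i+2O_i&=\sqrt2\,f_-(x_i)=\sum_jS_{ij}e_j
 =e_i+2\sum_{s\in\cS}\kappa(s)\,a_{s,i}\,s\tilde s,\\
e_ie_j+2O_{ij}&=\sqrt2\,f_-(x_ie_j-x_je_i)
 =(e_i+2O_i)e_j-(e_j+2O_j)e_i+2M_{ij},\\
e_ie_je_k+2O_{ijk}&=\sqrt2\,f_-\Bigl(\cyc x_ie_je_k\Bigr)
 =\cyc\bigl((e_i+2O_i)e_je_k+2M_{ij}e_k\bigr).
\end{align*}
The first two lines give~\eqref{e:O1} and~\eqref{e:O2}. By~\eqref{e:O2},
\[
\cyc M_{ij}e_k=\cyc(O_{ij}e_k-2O_ie_je_k)-\tfrac32e_ie_je_k,
\]
and inserting this in the third line gives~\eqref{e:O3}.
\end{proof}

\begin{theor}[{\cite[Proposition~4.9]{Oste}}]\label{t:main}
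The supercentralizer in $A_\kappa$ of the realization~\eqref{e:osp} of $\osp$
is the algebra $\cO$ generated by $\rho(\widetilde G)$ and all $O_{uv}$ and
$O_{uvw}$ with $u,v,w\in V^*$.
\end{theor}

\begin{proof}
Lemmas~\ref{l:P} and~\ref{l:real} give $\cO\subset\Cent_{A_\kappa}(\osp)$.

By~\eqref{e:O1} we have $O_i\in\cO$, so $M_{ij}\in\cO\,\cC$ by~\eqref{e:O2}.
Also $G\subset\cO\,\cC$, since $p(\tilde g)=\rho(\tilde g)\,\tilde g^{-1}$.
Thus Proposition~\ref{p:sl2} applies with $\cR=\cO$. Moreover,
applying~\eqref{e:O3} to the first three factors of a Clifford monomial shows
that $\cC_m\subset\cO\,\cC_{m-1}$ for every $m\geq3$. Hence
\[
\Cent_{A_\kappa}(\sltwo)=\cO\,\cC=\cO\,\cC_2.
\]
In particular, any $z\in\Cent_{A_\kappa}(\osp)$ can be written as
\[
z=b+\sum_ib_i\,e_i+\sum_{i<j}b_{ij}\,e_ie_j,\qquad b,b_i,b_{ij}\in\cO.
\]
By Lemma~\ref{l:P} and~\eqref{e:PO},
\[
z=P(z)=b-2\sum_ib_i\,O_i-2\sum_{i<j}b_{ij}\,O_{ij}\in\cO.\qedhere
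\]
\end{proof}

\end{document}
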